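\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Hb}{H^\bullet}
\newcommand{\Hev}{H^{\mathrm{ev}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{notn}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title{Recognising free products of finite $p$-groups by their cohomology}
\author{Claude}
\date{Autonomous unpublished manuscript}

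\begin{abstract}
For every prime $p$, we characterise the closed subgroups of free pro-$p$ products of a free pro-$p$ group and a finite $p$-group by their mod $p$ cohomology rings. This extends the theorem of P\'al and Quick on quasi-Boolean groups from factors of order two to arbitrary finite $p$-groups. We deduce it from a general theorem which splits a pro-$p$ group along the components of the projective spectrum of its cohomology ring. We also show that the cohomology ring does not detect virtual freeness.
\end{abstract}
\maketitle

\section{Introduction}

Let $G$ be a profinite group. By an {\it embedding problem} for $G$ we mean a pair of homomorphisms $\phi\colon G\to A$ and $\alpha\colon B\to A$, with $A,B$ finite and $\alpha$ onto. A {\it solution} is a homomorphism $\psi\colon G\to B$ with $\alpha\psi=\phi$. The problem is {\it locally solvable} if its restriction to each finite subgroup of $G$ has a solution. Subgroups of profinite groups are understood to be closed, and homomorphisms to be continuous.

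\begin{defn}
We call $G$ {\it torsion projective} if it has an open torsion-free subgroup and all its locally solvable embedding problems have solutions.
\end{defn}

\begin{rem}
The real projective groups of Haran and Jarden \cite{HJ} are absolute Galois groups, so their finite subgroups have order at most two. It follows that they are precisely the torsion projective groups whose finite subgroups have order at most two.
\end{rem}

P\'al and Quick \cite{PQ} proved that a pro-$2$ group is real projective if and only if its mod $2$ cohomology ring is the connected sum of a dual algebra and a graded Boolean algebra. In that case the group is the free pro-$2$ product of a free group and a family of groups of order two, and both can be read off from the ring. Their proof uses the fact that groups of order two are visible in the ring modulo nilpotents. This is not so for a general finite group. The aim of this paper is to prove the theorem nevertheless for all primes and all finite $p$-groups.

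Fix a prime $p$ and put $k=\F_p$. We write $\Hb(G)$ for the cohomology ring with coefficients in $k$, and $H^+(G)$ and $\Hev(G)$ for its parts of positive and of even degree. The free pro-$p$ product is denoted by $*_p$. We need two definitions.

\begin{defn}
Let $X$ be a profinite space and let $\cA=\bigoplus_{j\ge1}\cA^j$ be a sheaf of graded-commutative $k$-algebras without unit on $X$. Let $D$ be a vector space placed in degree one. The {\it connected sum} $D\sqcap\cA$ is the graded algebra
\[
k\oplus D\oplus\bigoplus_{j\ge1}\Gamma(X,\cA^j)
\]
in which $D$ annihilates all elements of positive degree. We call $\cA$ {\it uniform} if there are finitely many homogeneous global sections such that each $k\oplus\cA_x$ is a finite module over the subalgebra generated by their germs.
\end{defn}

A sheaf with finitely generated stalks is uniform if it is constant or if $X$ is finite. The algebras of \cite{PQ} are the connected sums for $p=2$ and the constant sheaf with stalk $H^+(\Z/2\Z)$.

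\begin{defn}
For a pro-$p$ group $G$ we put $Y(G)=\Proj\Hev(G)$. For $j\in\Z$, let $\cH^j=\cH^j_G$ be the quasi-coherent sheaf on $Y(G)$ whose sections over the basic open set $D_+(\zeta)$ are the elements of degree $j$ in $\Hb(G)[\zeta^{-1}]$. Thus $\cH^0$ is the structure sheaf $\cO$, and there are natural maps $\pi_j\colon H^j(G)\to\Gamma(Y(G),\cH^j)$.
\end{defn}

These objects depend only on the graded ring $\Hb(G)$. Our main result is the following.

\begin{thm}\label{main}
For a pro-$p$ group $G$ the following conditions are equivalent:
\begin{enumerate}
\item[$(i)$] $G$ embeds into $F*_pP$ for some free pro-$p$ group $F$ and finite $p$-group $P$.
\item[$(ii)$] $G$ is virtually free, and its non-trivial torsion elements have finite centralisers.
\item[$(iii)$] $G$ is torsion projective.
\item[$(iv)$] $G$ is the maximal pro-$p$ quotient of a torsion projective profinite group whose finite subgroups are $p$-groups.
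\item[$(v)$] $\Hb(G)\cong D\sqcap\cA$, where $\cA$ is a uniform sheaf on a profinite space $X$ and each stalk $\cA_x$ is isomorphic to $H^+(P_x)$ for some finite $p$-group $P_x\ne1$.
\item[$(vi)$] $Y=Y(G)$ is quasi-compact, $\Gamma(Y,\cO)$ is reduced, $\pi_1$ is surjective, $\pi_j$ is bijective for $j\ge2$, and $H^i(Y,\cH^j)=0$ whenever $i\ge1$ and $i+j\ge0$.
\end{enumerate}
In the situation of $(v)$, the conjugacy classes of non-trivial maximal finite subgroups of $G$ have representatives $G_x$, indexed by $x\in X$, such that restriction to $G_x$ is identified with the projection $H^+(G)\to\cA_x$. In particular, $\Hb(G_x)\cong\Hb(P_x)$.
\end{thm}

That $(ii)$ implies $(i)$ is a theorem of Zalesskii \cite[Theorem 6.4]{Za}, and we quote it. It was preceded by the work of Herfort--Zalesskii \cite{HZ} and MacQuarrie--Zalesskii \cite[Theorem 1.1]{MZ}, who showed that a finitely generated, respectively second countable, group as in $(ii)$ is itself a free pro-$p$ product of finite groups and a free group. This fails for larger groups, see \cite{Za}, which is why $(i)$ speaks of subgroups. Condition $(iii)$ is a variant of Haran's relative projectivity \cite{Ha}, whose relation to embeddings into free products is studied in \cite{Ha} and \cite{HaZ}.

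What is new in Theorem \ref{main} is that the abstract ring $\Hb(G)$ decides these properties. The usual cohomological criteria for free products, such as those in \cite[Chapter IV]{NSW} and \cite{Wi}, start from given subgroups and the restriction maps to them. In the recent paper \cite{PQ2}, the completed group algebra is recovered to finite order under formality hypotheses, and the group is recovered from the $E_2$-algebra of cochains. Here the subgroups have to be produced from the cup product alone. This is done by the next theorem, whose factors need not be finite.

\begin{thm}\label{split}
Let $G$ be a pro-$p$ group such that $Y=Y(G)$ is quasi-compact and
\begin{equation}\label{adm}
\pi_2\text{ is injective},\qquad\pi_1\text{ is surjective},\qquad H^1(Y,\cO)=0.
\end{equation}
For every partition $Y=Z_1\sqcup\dots\sqcup Z_n$ into open and closed subsets there is a decomposition
\[
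G=F*_pG_1*_p\dots*_pG_n
\]
such that $F$ is free of rank $\dim\ker\pi_1$ and $Y(G_i)$ maps isomorphically onto $Z_i$.
\end{thm}

For empty $Y$ this is the classical fact that $G$ is free if $H^2(G)=0$. For finitely many summands we obtain:

\begin{cor}\label{finitesum}
Let $G$ be a pro-$p$ group with $H^+(G)\cong D\times A_1^+\times\dots\times A_n^+$, where $D$ lies in degree one. Suppose that each $A_i$ is either the cohomology ring of a non-trivial finite $p$-group, or a finitely generated connected graded-commutative algebra of depth at least three. Then $G=F*_pG_1*_p\dots*_pG_n$ with $F$ free of rank $\dim D$ and $\Hb(G_i)\cong A_i$. In the first case $G_i$ is finite.
\end{cor}

For constant sheaves we can reconstruct $G$ without any countability assumption. Let $\coprod_XP$ be the free pro-$p$ product of copies of $P$ over a profinite space $X$. It is the projective limit of the free products indexed by the finite quotients of $X$, so $H^+(\coprod_XP)$ is the algebra $C(X,H^+(P))$ of locally constant functions.

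\begin{thm}\label{reconstruct}
Let $P\ne1$ be a finite $p$-group, and let $G$ be a pro-$p$ group with $\Hb(G)\cong D\sqcap\cA$, where $\cA$ is the constant sheaf on $X$ with stalk $H^+(P)$. Then there are a partition $X=X_1\sqcup\dots\sqcup X_n$ into open and closed subsets and finite $p$-groups $P_i$ with $\Hb(P_i)\cong\Hb(P)$ such that
\[
G\cong F*_p\coprod_{X_1}P_1*_p\dots*_p\coprod_{X_n}P_n,
\]
where $F$ is free of rank $\dim D$. In particular, $G\cong F*_p\coprod_XP$ if $P$ is determined among finite $p$-groups by its cohomology ring.
\end{thm}

The case $P=\Z/2\Z$ is the reconstruction theorem of \cite{PQ}. In general the $P_i$ cannot be specified further, since $\Z/p^2\Z$ and $\Z/p^3\Z$ have the same cohomology ring.

One would like to drop the condition on centralisers from Theorem \ref{main}, or to treat free products of finite groups of unbounded order. Neither is possible.

\begin{thm}\label{sharp}
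Let $p$ be any prime.
\begin{enumerate}
\item[$(a)$] There are finitely generated pro-$p$ groups with isomorphic cohomology rings, exactly one of which is virtually free.
\item[$(b)$] There are second countable pro-$p$ groups with isomorphic cohomology rings, exactly one of which is a free pro-$p$ product of a free group and a continuous family of finite groups.
\end{enumerate}
\end{thm}

\subsection*{Content}
Section \ref{sec:proj} collects the properties of $Y(G)$ which follow from Quillen's work. In Section \ref{sec:reg} we show that the cohomology ring detects finiteness, using Symonds' regularity theorem. Theorem \ref{split} is proved in Section \ref{sec:lift}. The factors are constructed like decomposition groups of valuations, and the key step is an Artin--Schreier argument on $Y(G)$. In Section \ref{sec:comp} we attach a subgroup to each connected component of $Y(G)$, and in Section \ref{sec:tp} we study torsion projective groups. Section \ref{sec:main} contains the proofs of the remaining positive results. In Section \ref{sec:ex} we prove Theorem \ref{sharp} and show that none of the conditions \eqref{adm} can be omitted.

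\section{The projective spectrum of the cohomology ring}\label{sec:proj}

In this section we set up the geometric language used later. We rely on the following standard facts.
\begin{enumerate}
\item[(F1)] A homomorphism of pro-$p$ groups is an isomorphism if it is bijective on $H^1$ and injective on $H^2$ \cite[1.6.15]{NSW}.
\item[(F2)] If $G=G_1*_p\dots*_pG_n$, then restriction gives $H^+(G)\cong\prod H^+(G_i)$ \cite[\S4.1]{NSW}. Every finite subgroup of $G$ is conjugate into a factor \cite{HR}, and $G_i\cap G_i^g=1$ for $g\notin G_i$ \cite[Theorem 9.1.12]{RZ}.
\item[(F3)] If $P$ is finite, then $\Hev(P)$ is finitely generated, and $\Hb(S)$ is a finite module over it for each subgroup $S$ of $P$ \cite{Ev}.
\end{enumerate}
By {\it d\'evissage} we mean induction along a composition series of a finite $k$-linear module over a pro-$p$ group; all its composition factors are trivial.

The first lemma is a profinite form of a theorem of Quillen; compare \cite[\S8]{Sc} and \cite[\S7]{PQ}.

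\begin{lemma}\label{quillen}
Let $G$ be a pro-$p$ group. Every homogeneous prime $\mathfrak p$ of $\Hev(G)$ is the preimage of a homogeneous prime $\mathfrak q$ of $\Hev(E)$, for some abelian subgroup $E$ of exponent dividing $p$.
\end{lemma}
\begin{proof}
If $G$ is finite, then $\Hev(G)\to\prod_E\Hev(E)$ is finite by (F3) and has nilpotent kernel by \cite[Theorem 7.1]{Qu}. So there is a prime above $\mathfrak p$, which we may replace by its largest homogeneous subideal, and there are only finitely many pairs $(E,\mathfrak q)$. In general, the corresponding sets of pairs for the finite quotients of $G$ form a projective system of non-empty finite sets. Any element of its limit gives a pair for $G$.
\end{proof}

\begin{lemma}\label{qc}
A pro-$p$ group $G$ is virtually torsion-free if and only if $Y(G)$ is quasi-compact. If $Y(G)=D_+(\zeta_1)\cup\dots\cup D_+(\zeta_r)$, then the sets $D_+(\zeta_a|_K)$ cover $Y(K)$ for every subgroup $K$.
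\end{lemma}
\begin{proof}
Suppose that the $D_+(\zeta_a)$ cover $Y(G)$, so that every even class of positive degree is nilpotent modulo the $\zeta_a$. Let $U$ be an open subgroup on which the $\zeta_a$ vanish. If $C\subseteq U$ had order $p$, then all even classes of positive degree on $G$ would be nilpotent on $C$. Applying (F3) to a finite quotient of $G$ into which $C$ embeds, we would find that $\Hb(C)$ is finite-dimensional. Hence $U$ is torsion-free.

Conversely, let $N$ be open, normal and torsion-free, and let $\zeta_1,\dots,\zeta_r$ be homogeneous generators of positive degree of $\Hev(G/N)$. Let $\mathfrak p$ be a homogeneous prime of $\Hev(K)$ containing them, and choose $(E,\mathfrak q)$ by Lemma \ref{quillen}. As $E$ embeds into $G/N$, (F3) shows that $\mathfrak q$ contains all elements of positive degree. Then so does $\mathfrak p$. This proves the last claim for this family $\zeta$. Any other family covering $Y(G)$ generates an ideal with the same radical.
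\end{proof}

{\it For the rest of this section $G$ is virtually torsion-free.} By Lemma \ref{qc}, an inclusion $K'\subseteq K$ of subgroups of $G$ induces an affine morphism $Y(K')\to Y(K)$. Conjugate subgroups have the same image in $Y(G)$.

\begin{lemma}\label{frob}
Let $Z$ be a closed subscheme of $Y(G)$ whose underlying set is stable under generisation. Then $f^p-f$ is nilpotent for every $f\in\Gamma(Z,\cO_Z)$.
\end{lemma}
\begin{proof}
By Lemma \ref{quillen}, a given point $z\in Z$ lies in the image of $\iota\colon Y(E)_{\mathrm{red}}\to Y(G)$ for a finite elementary abelian subgroup $E$. The source of $\iota$ is a projective space over $k$. The closed set $\iota^{-1}(Z)$ contains its generic point, so $\iota$ factors through $Z$, and $\iota^*f\in k$. Hence $f^p-f$ vanishes at $z$. Since $Z$ is quasi-compact, the claim follows.
\end{proof}

\begin{notn}
Let $\zeta=(\zeta_1,\dots,\zeta_r)$ be homogeneous even classes of positive degree and let $M$ be a graded module. The local cohomology $H^i_\zeta(M)$ is the cohomology of the complex
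\begin{equation}\label{cech}
M\to\bigoplus_aM[\zeta_a^{-1}]\to\bigoplus_{a<b}M[(\zeta_a\zeta_b)^{-1}]\to\cdots
\end{equation}
with $M$ in position zero. When the $D_+(\zeta_a)$ cover $Y=Y(G)$, we let $L^{i,j}(G)$ be the part of degree $j$ of $H^i_\zeta(H^+(G))$. By \v Cech theory:
\begin{itemize}
\item $L^{0,j}(G)=\ker\pi_j$ and $L^{1,j}(G)=\operatorname{coker}\pi_j$ for $j\ge1$;
\item $L^{1,0}(G)=\Gamma(Y,\cO)$;
\item $L^{i+1,j}(G)=H^i(Y,\cH^j)$ for $i\ge1$.
\end{itemize}
For $i+j\ge1$ we have $H^i_\zeta(\Hb(G))^j=L^{i,j}(G)$, except that $H^1_\zeta(\Hb(G))^0$ is the quotient of $L^{1,0}(G)$ by the constants. We call $G$ {\it admissible} if it satisfies the hypotheses of Theorem \ref{split}, that is, if $L^{0,2}(G)=L^{1,1}(G)=L^{2,0}(G)=0$.
\end{notn}

\begin{rem}\label{formal}
One family $\zeta$ serves for all subgroups of $G$. This has two consequences.

$(a)$ If $G=G_1*_p\dots*_pG_n$, then $Y(G)=\bigsqcup Y(G_i)$ compatibly with the sheaves $\cH^j$, and $L^{i,j}(G)=\bigoplus_mL^{i,j}(G_m)$. This follows from (F2).

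$(b)$ If $K$ is the intersection of a chain of subgroups $K_\alpha$, then $\Hb(K)=\varinjlim\Hb(K_\alpha)$. Hence $Y(K)=\varprojlim Y(K_\alpha)$ as topological spaces, and the stalks of $\cH^j_K$ and the groups $L^{i,j}(K)$ are the corresponding inductive limits.
\end{rem}

\section{Regularity and finiteness}\label{sec:reg}

The goal of this section is to recognise finite groups. In one direction we have:

\begin{thm}[Symonds {\cite[Corollary 0.2]{Sy}}]\label{symonds}
Let $P$ be a finite group, and let $\zeta$ generate an ideal of $\Hb(P)$ with radical $H^+(P)$. Then $H^i_\zeta(\Hb(P))^j=0$ for $i+j>0$.
\end{thm}

Thus for a finite $p$-group $P\ne1$ we have $L^{1,0}(P)=k$, and all other $L^{i,j}(P)$ with $i+j\ge1$ vanish. The converse uses the complexes of Benson and Carlson \cite{BC}. Related lower bounds on regularity for finite groups and for virtual duality groups come from \cite{Be} and \cite{BG}; no duality is needed here.

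\begin{prop}\label{reg}
Let $K$ be a pro-$p$ group, let $\zeta_1,\dots,\zeta_r$ be homogeneous even classes of positive degree, and let $d\ge0$. If $H^i_\zeta(\Hb(K))^j=0$ for $i+j>d$, then $K$ has an open subgroup of cohomological dimension at most $d$. In particular, $K$ is finite if $d=0$.
\end{prop}
\begin{proof}
Put $H=\Hb(K)$, $d_a=\deg\zeta_a$ and $d_S=\sum_{a\in S}d_a$ for $S\subseteq\{1,\dots,r\}$. Let $\mathsf K$ be the Koszul cochain complex of $\zeta$ on $H$, graded so that
\[
(\mathsf K^m)^j=\bigoplus_{|S|=m}H^{j+d_S}.
\]
It becomes acyclic when any $\zeta_a$ is inverted. So applying \eqref{cech} to its terms gives a double complex with total cohomology $H^\bullet(\mathsf K)$. Hence $H^m(\mathsf K)^j$ is filtered by subquotients of sums of the groups $H^i_\zeta(H)^{j+d_S}$ with $i+|S|=m$. As $d_S\ge|S|$, we get
\begin{equation}\label{kos}
H^m(\mathsf K)^j=0\quad\text{for }m+j>d.
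\end{equation}

Represent $\zeta_a$ by a Yoneda extension of discrete modules and delete its two end terms. This gives a bounded complex $C_a$ with a surjection $C_a\to k$, whose kernel is quasi-isomorphic to $k[d_a-1]$ and whose connecting morphism is $\pm\zeta_a$. The tensor product $C=C_1\otimes\dots\otimes C_r$ has a filtration with $m$-th graded piece quasi-isomorphic to $\bigoplus_{|S|=m}k[d_S-m]$. The first page of the resulting spectral sequence is $\mathsf K$. So the hypercohomology $H^n(K,C)$ is filtered by subquotients of the groups $H^m(\mathsf K)^{n-m}$, and it vanishes for $n>d$ by \eqref{kos}.

By d\'evissage, $H^n(K,C\otimes M)=0$ for $n>d$ and every finite module $M$. By Shapiro's lemma, $H^n(U,C)=0$ for $n>d$ and every open subgroup $U$. Choose $U$ so that all $\zeta_a$ vanish on it. Then $k$ is a direct summand of $C$ in the derived category of $U$, so $H^{d+1}(U)=0$.
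\end{proof}

\begin{cor}\label{finite}
A pro-$p$ group whose cohomology ring is isomorphic to that of a finite group is finite.\qed
\end{cor}

\section{Lifting open and closed subsets to subgroups}\label{sec:lift}

In this section we prove Theorem \ref{split}. Let $G$ be a virtually torsion-free pro-$p$ group, and let $Z$ be an open and closed subscheme of $Y=Y(G)$.

\begin{defn}
A {\it lift} of $Z$ to a subgroup $K$ is a continuous section $s\colon Z\to Y(K)$ of $Y(K)\to Y$ such that $\cH^\bullet_{G,z}\to\cH^\bullet_{K,s(z)}$ is bijective for all $z\in Z$. A lift $s'$ to $K'\subseteq K$ {\it lies over} $s$ if its composition with $Y(K')\to Y(K)$ is $s$.
\end{defn}

A lift identifies $s^{-1}\cH_K^\bullet$ with $\cH^\bullet_G|_Z$. It therefore gives a ring homomorphism
\[
\rho_s\colon\Hb(K)\to\Gamma(Z,\cH_G^\bullet)
\]
which is compatible with the maps $\pi_j$ of $G$. It also makes $s$ a morphism of schemes. As a section of a separated morphism over the closed set $Z$, this is a closed immersion. Its image is stable under generisation, because $s$ is bijective on local rings.

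\begin{lemma}\label{key}
Assume that $H^1(Z,\cO)=0$. Let $s$ be a lift of $Z$ to $K$, let $0\ne t\in H^1(K)$ satisfy $\rho_s(t)=0$, and put $U=\ker t$. Then the preimage of $s(Z)$ under $q\colon Y(U)\to Y(K)$ is the disjoint union of the images of $p$ lifts of $Z$ to $U$ lying over $s$.
\end{lemma}
\begin{proof}
For a finite $K$-module $M$ over $k$, the graded module $\Hb(K,M)$ defines sheaves on $Y(K)$ in the same way as $\Hb(K)$ does. Let $\cF^j(M)$ be their inverse images under $s$. Short exact sequences of modules give long exact sequences of these sheaves, pairings give products, and $\cF^\bullet(k)=\cH_G^\bullet|_Z$.

Now let $M$ be the algebra of $k$-valued functions on $K/U$, and put $\cB^\bullet=\cF^\bullet(M)$. Shapiro's lemma gives $\cB^\bullet=s^{-1}q_*\cH_U^\bullet$. Therefore
\[
Z'=Z\times_{Y(K)}Y(U)=\Spec_Z\cB^0.
\]
For $0\le m<p$, let $M_m\subseteq M$ consist of the polynomials of degree at most $m$ in the function $t$. The coefficient of $t^m$ identifies $M_m/M_{m-1}$ with $k$.

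The extension $0\to k\to M_1\to k\to0$ has class $\pm t$. Its connecting maps on $Z$ are thus multiplication by $\pm\rho_s(t)=0$, and we get an exact sequence
\[
0\to\cO_Z\to\cF^0(M_1)\to\cO_Z\to0.
\]
As $H^1(Z,\cO)=0$, some global section $\tau$ of $\cF^0(M_1)$ maps to $1$. For $m<p$, the multiplication $M_1^{\otimes m}\to M_m$ gives a section $\tau^m$ of $\cF^0(M_m)$ which maps to $1$ in $\cF^0(M_m/M_{m-1})$. So $\cF^\bullet(M_m)\to\cF^\bullet(k)$ is split surjective, and by induction
\[
\cB^\bullet=\bigoplus_{m=0}^{p-1}\cH_G^\bullet|_Z\cdot\tau^m.
\]

The substitution $t\mapsto t+1$ is a $K$-equivariant automorphism $\sigma$ of the algebra $M$. On $M_1$, the map $\sigma-1$ takes the coefficient of $t$. So the induced automorphism of $\cB^\bullet$ fixes $\cH^\bullet_G|_Z$ and sends $\tau$ to $\tau+1$. Comparing leading coefficients in the basis $\tau^m$ shows that its invariants in $\cB^0$ are $\cO_Z$. In particular,
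\[
c=\tau^p-\tau\in\Gamma(Z,\cO).
\]
The scheme $Z'$ is closed in $Y(U)$ and stable under generisation, and $\tau$ is a function on it. Hence $c$ is nilpotent by Lemma \ref{frob}. After adding the finite sum $c+c^p+c^{p^2}+\cdots$ to $\tau$, we have $\tau^p=\tau$.

It follows that $\cB^\bullet$ is the product of $p$ copies of $\cH^\bullet_G|_Z$, and that $Z'$ is the disjoint union of $p$ copies of $Z$. The stalk of $\cH_U^\bullet$ at a point of $Z'$ above $z$ is the localisation of $\cB_z^\bullet$ at the corresponding prime of $\cB^0_z$, which is one of the factors $\cH^\bullet_{G,z}$. So each copy is the image of a lift.
\end{proof}

\begin{lemma}\label{minimal}
Assume that $H^1(Z,\cO)=0$, and let $s$ be a lift of $Z$ to $W$. Then there is a lift $s'$ over $s$ to a subgroup $K\subseteq W$ such that $\rho_{s'}$ is injective on $H^1(K)$.
\end{lemma}
\begin{proof}
Order the pairs $(K,s')$ lying over $(W,s)$ by the relation of lying over. Every chain has a lower bound by Remark \ref{formal}$(b)$, so there is a minimal pair. It has the required property by Lemma \ref{key}.
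\end{proof}

Taking $W_i=G$ in the next proposition gives Theorem \ref{split}.

\begin{prop}\label{split2}
Let $G$ be admissible, let $Y=Z_1\sqcup\dots\sqcup Z_n$ be a partition into open and closed subsets, and let $s_i$ be a lift of $Z_i$ to a subgroup $W_i$. Then there is a decomposition as in Theorem \ref{split} such that $G_i\subseteq W_i$, the inverse of $Y(G_i)\to Z_i$ is a lift over $s_i$, and $L^{0,1}(G_i)=0$.
\end{prop}
\begin{proof}
The group $H^1(Z_i,\cO)$ is a summand of $H^1(Y,\cO)=0$. Let $(G_i,s_i')$ be given by Lemma \ref{minimal}. The maps $\pi_j$ factor as
\[
H^j(G)\longrightarrow\bigoplus_iH^j(G_i)\xrightarrow{\ \oplus\rho_{s_i'}\ }\bigoplus_i\Gamma(Z_i,\cH^j)=\Gamma(Y,\cH^j).
\]
For $j=1$, the second map is injective and the composition is surjective. So the first map is surjective with kernel $D=\ker\pi_1$. For $j=2$, the first map is injective because $\pi_2$ is.

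Choose a linear retraction $H^1(G)\to D$. It is induced by a homomorphism $F\to G$ from a free pro-$p$ group with $H^1(F)=D$, see \cite[I, Proposition 24]{Se}. By (F2), the resulting homomorphism $F*_pG_1*_p\dots*_pG_n\to G$ is bijective on $H^1$ and injective on $H^2$. By (F1) it is an isomorphism.

By Remark \ref{formal}$(a)$, the schemes $Y(G_i)$ form a partition of $Y$. Since $Y(G_i)$ contains $Z_i$, it equals $Z_i$. Finally, $L^{0,1}(G_i)$ is the kernel of $\rho_{s_i'}$ in degree one.
\end{proof}

\section{Subgroups attached to connected components}\label{sec:comp}

Let $G$ be admissible. We now pass from finite partitions of $Y=Y(G)$ to its connected components $Y_x$. As $Y$ is quasi-compact and separated, the components form a profinite space $\pi_0(Y)$, and each is the intersection of its open and closed neighbourhoods \cite[Tags 005F and 0906]{St}. In particular, a section of a sheaf whose germs vanish along $Y_x$ vanishes on such a neighbourhood.

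\begin{prop}\label{component}
For every $x\in\pi_0(Y)$ there is a subgroup $G_x$ with the following properties:
\begin{enumerate}
\item[$(a)$] $Y(G_x)\to Y$ is a homeomorphism onto $Y_x$ and is bijective on the stalks of $\cH^\bullet$;
\item[$(b)$] the maps $\Hb(G)\to\Hb(G_x)$ and $L^{i,j}(G)\to L^{i,j}(G_x)$ are surjective;
\item[$(c)$] $L^{0,1}(G_x)=0$.
\end{enumerate}
\end{prop}
\begin{proof}
Consider the subgroups $K$ which satisfy $(b)$ and for which $Y(K)\to Y$ is a homeomorphism onto a closed set containing $Y_x$, bijective on the stalks of $\cH^\bullet$. The group $G$ is one of them. By Remark \ref{formal}$(b)$ and Zorn's lemma, there is a minimal one $K$, and it is admissible by $(b)$.

Let $Y(K)=Z_1\sqcup Z_2$ with $Z_1,Z_2$ open and $Y_x\subseteq Z_1$. Proposition \ref{split2} gives $K=F*_pK_1*_pK_2$. By Remark \ref{formal}$(a)$, the factor $K_1$ again belongs to our collection, so $K_1=K$. Hence $Z_2$ is empty and $L^{0,1}(K)=0$. Thus $Y(K)$ is connected, and so it equals $Y_x$.
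\end{proof}

We fix such subgroups $G_x$.

\begin{lemma}\label{spread}
Let $W$ be an open subgroup containing $G_x$. Then some open and closed neighbourhood $V$ of $Y_x$ has a lift to $W$ which extends the map $Y_x\cong Y(G_x)\to Y(W)$.
\end{lemma}
\begin{proof}
We use induction on the index of $W$, the case $W=G$ being trivial. Otherwise $W$ is the kernel of some $0\ne t\in H^1(K)$, where $K$ is a larger open subgroup. Let $s\colon V\to Y(K)$ be a lift as in the claim for $K$. For $z\in Y_x$, the first map in
\[
\cH^\bullet_{G,z}\to\cH^\bullet_{K,s(z)}\to\cH^\bullet_{G_x,z}
\]
and the composition are bijective, hence so is the second map. Since $t$ vanishes on $G_x$, the germs of $\rho_s(t)$ vanish along $Y_x$. After shrinking $V$ we have $\rho_s(t)=0$. The connected space $Y(G_x)$ then maps into the image of one of the $p$ lifts given by Lemma \ref{key}, and this lift is as required.
\end{proof}

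\begin{prop}\label{local}
For each $x\in\pi_0(Y)$, let $W_x$ be an open subgroup containing $G_x$. Then $G=F*_pG_1*_p\dots*_pG_n$, where $F$ is free and each $G_i$ lies in some $W_{x_i}$.
\end{prop}
\begin{proof}
Lemma \ref{spread} gives lifts $s_x\colon V_x\to Y(W_x)$. Choose a finite partition of $Y$ into open and closed sets $Z_i\subseteq V_{x_i}$, and apply Proposition \ref{split2} to the restrictions of the $s_{x_i}$.
\end{proof}

\begin{cor}\label{conj}
Every finite subgroup $S\ne1$ of $G$ is conjugate into $G_x$ for exactly one $x$.
\end{cor}
\begin{proof}
Suppose that there is no such $x$. By compactness of $G$, each $G_x$ lies in an open subgroup $W_x$ containing no conjugate of $S$. This contradicts Proposition \ref{local} and (F2). Uniqueness holds because the image of $Y(S)$ in $Y$ is non-empty and unchanged by conjugation.
\end{proof}

\section{Torsion projective groups}\label{sec:tp}

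The goal of this section is to derive the group-theoretical implications of Theorem \ref{main}. The first lemma adapts the Sylow argument of \cite[\S5]{PQ}.

\begin{lemma}\label{sylow}
Let $G$ be a pro-$p$ group. If all locally solvable embedding problems for $G$ in which $B$ is a $p$-group have solutions, then all locally solvable ones do.
\end{lemma}
\begin{proof}
Replacing $A$ by $\phi(G)$ and $B$ by its preimage, we may assume that $A$ is a $p$-group. A Sylow $p$-subgroup $B'$ of $B$ then satisfies $B=\ker(\alpha)B'$. So a solution on a finite subgroup can be conjugated into $B'$ by an element of $\ker\alpha$, and it remains a solution. Thus the problem given by $B'\to A$ is locally solvable.
\end{proof}

\begin{lemma}\label{h2}
Let $\Gamma$ be a torsion projective profinite group and $M$ a finite $\Gamma$-module. A class in $H^2(\Gamma,M)$ which vanishes on all finite subgroups is zero. Moreover, $H^2(N)=0$ for every open normal torsion-free subgroup $N$.
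\end{lemma}
\begin{proof}
The class is inflated from a finite quotient $A$, where it defines an extension $B\to A$ with kernel $M$. It vanishes on a subgroup exactly when this embedding problem is solvable there. For the second claim, note that $H^2(N)=H^2(\Gamma,k[\Gamma/N])$ and that $k[\Gamma/N]$ is free over every finite subgroup.
\end{proof}

\begin{prop}\label{centraliser}
A torsion projective pro-$p$ group $G$ is virtually free, and its non-trivial torsion elements have finite centralisers.
\end{prop}
\begin{proof}
An open normal torsion-free subgroup $N$ is free by Lemma \ref{h2}. If the second claim fails, then a subgroup $C$ of order $p$ is centralised by some $1\ne f\in N$. Let $K=C\times\overline{\langle f\rangle}$. Choose an open normal subgroup $N'\subseteq N$ with $f\notin N'$, and put $A=G/N'$. Let $\Sigma$ be the disjoint union of the sets $A/S$, where $S$ runs through the subgroups of $A$ meeting $N/N'$ trivially. Every finite subgroup of $G$ has a fixed point in $\Sigma$, while $f$ has none.

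Let $I$ be the kernel of the augmentation $k[\Sigma]\to k$, and let $e\in H^1(G,I)$ be the class of this extension. It vanishes on all finite subgroups. Choose a surjection $k[A]^n\to I$ with kernel $M$. The image of $e$ in $H^2(G,M)$ is zero by Lemma \ref{h2}, so $e$ comes from $H^1(G,k[A]^n)$.

Let $u\in H^2(K)$ be inflated from a generator of $H^2(C)$. We have $H^3(K,k[A])=0$ by Shapiro's lemma, since $K\cap N'$ is free. Hence $u\cup e|_K=0$, which means that $u$ comes from $H^2(K,k[\Sigma])$. So $u$ is a sum of corestrictions from stabilisers $K'$ of points of $\Sigma$, and these are proper subgroups of $K$.

By the double coset formula, the restriction to $C$ of such a corestriction is $[K:K'C]$ times a corestriction from $K'\cap C$. If $C\subseteq K'$, the index is divisible by $p$. Otherwise $K'\cap C=1$. In both cases we get zero, contradicting $u|_C\ne0$.
\end{proof}

\begin{prop}\label{quotient}
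Let $\Gamma$ be a torsion projective profinite group whose finite subgroups are $p$-groups. Then its maximal pro-$p$ quotient $G$ is torsion projective.
\end{prop}
\begin{proof}
A locally solvable embedding problem for $G$ pulls back to a locally solvable problem for $\Gamma$. If $B$ is a $p$-group, a solution of the latter factors through $G$. By Lemma \ref{sylow}, it remains to find an open torsion-free subgroup of $G$.

Let $A$ be a finite quotient of $\Gamma$ with torsion-free kernel, and let $P$ be a Sylow $p$-subgroup of $A$. Form the abstract free product $\Delta=P*\Phi$, where $\Phi$ is a free group of finite rank mapping onto $A$. Let $\alpha\colon\Delta\to A$ be the natural map, and let $\beta\colon\Delta\to P$ be the retraction which kills $\Phi$. The group $\ker\beta$ is free by the Kurosh theorem. Put $R=\ker\alpha\cap\ker\beta$ and $B=\Delta/R^p[R,R]$. Then $B$ is finite, and $\alpha\colon B\to A$ splits over every $p$-subgroup of $A$. So there is a solution $\psi\colon\Gamma\to B$.

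We claim that $N=\ker(\beta\psi)$ is torsion-free. Otherwise it contains an element $\gamma$ of order $p$. Lift $\psi(\gamma)$ to $b\in\Delta$. Then $b\in\ker\beta$, $b\notin R$ and $b^p\in R^p[R,R]$. The group $R'=\langle R,b\rangle$ is free, so the quotient map $R'\to R'/R\cong\Z/p\Z$ lifts to $\Z/p^2\Z$. This lift kills $R^p[R,R]$ but not $b^p$, a contradiction.

As $N$ is normal of $p$-power index, its maximal pro-$p$ quotient is an open subgroup $U$ of $G$. The inflation $H^2(U)\to H^2(N)$ is injective, so $U$ is free by Lemma \ref{h2}.
\end{proof}

\section{Proof of the main theorem and of its companions}\label{sec:main}

\begin{proof}[Proof of Theorem \ref{main}]
Clearly $(iii)$ implies $(iv)$, and the converse is Proposition \ref{quotient}. The implication $(iii)\Rightarrow(ii)$ is Proposition \ref{centraliser}, and $(ii)\Rightarrow(i)$ is \cite[Theorem 6.4]{Za}. We close the cycle in three steps.

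\medskip\noindent$(i)\Rightarrow(v)$.
Let $G\subseteq\Pi=F*_pP$, and put $T=\Pi/P$ and $J=C(T,k)/k$. The restriction $H^j(\Pi)\to H^j(P)=H^j(\Pi,C(T,k))$ is always surjective, and it is injective for $j\ge2$. So $H^j(\Pi,J)=0$ for $j\ge1$. By d\'evissage and Shapiro's lemma the same holds for the open subgroups of $\Pi$, and in the limit for $G$. Hence the algebra homomorphism
\begin{equation}\label{toT}
H^+(G)\to H^+(G,C(T,k))
\end{equation}
is surjective, and its kernel $D$ lies in degree one. In particular $D\cdot H^+(G)=0$.

For an open and closed subset $V$ of the profinite space $X_0=G\backslash T$, let $T_V$ be its preimage in $T$. The rule $V\mapsto H^+(G,C(T_V,k))$ defines a sheaf $\cA$ on $X_0$. Its stalk at $x$ is $H^+(P_x)$, where $P_x$ is the stabiliser in $G$ of a point above $x$. The retraction $\Pi\to P$ is injective on each $P_x$. So by (F3), homogeneous generators of $\Hev(P)$ of positive degree give sections which make $\cA$ uniform.

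The union of the supports of these sections is $X=\{x\mid P_x\ne1\}$. Thus $X$ is closed, and $\cA$ vanishes outside $X$. A linear splitting of \eqref{toT} in degree one now gives $\Hb(G)\cong D\sqcap\cA|_X$.

\medskip\noindent$(v)\Rightarrow(vi)$.
Let $\zeta_1,\dots,\zeta_r$ be sections as in the definition of uniformity. After squaring them we may assume that their degrees are even. For a homogeneous section $h$ and $x\in X$, some power of $h_x$ lies in $\sum_a\zeta_a\cA_x$. Such a relation holds on an open and closed neighbourhood of $x$, so by compactness a power of $h$ lies in $\sum_a\zeta_a\Gamma(X,\cA)$. Hence the $D_+(\zeta_a)$ cover $Y$.

Form the complex \eqref{cech} for the sheaf $\cA$, and let $\cL^{i,j}$ be its cohomology sheaves. Their stalks are the groups $L^{i,j}(P_x)$. On a profinite space, taking global sections is exact and commutes with filtered inductive limits. So $L^{i,j}(G)=\Gamma(X,\cL^{i,j})$, apart from an additional summand $D$ in $L^{0,1}(G)$. By Theorem \ref{symonds}, the unit gives an isomorphism from the constant sheaf $k$ to $\cL^{1,0}$, and all other $\cL^{i,j}$ with $i+j\ge1$ vanish. This proves $(vi)$. It also shows that $\ker\pi_1=D$ and that, compatibly with products,
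\begin{equation}\label{ident}
\Gamma(Y,\cO)=C(X,k),\qquad\Gamma(Y,\cH^j)=\Gamma(X,\cA^j)\quad(j\ge1).
\end{equation}
In particular $\pi_0(Y)=X$.

\medskip\noindent$(vi)\Rightarrow(iii)$.
The group $G$ is virtually torsion-free by Lemma \ref{qc}, and it is admissible. Condition $(vi)$ says that $L^{i,j}(G)=0$ for $i+j\ge1$ unless $(i,j)$ is $(0,1)$ or $(1,0)$. By Proposition \ref{component}, the groups $L^{i,j}(G_x)$ with $i+j\ge1$ vanish except for $L^{1,0}(G_x)$, which is a quotient ring of $\Gamma(Y,\cO)$. By Lemma \ref{frob}, the reduced ring $\Gamma(Y,\cO)$ satisfies the identity $f^p=f$. So does its quotient $L^{1,0}(G_x)$, which has no idempotents other than $0$ and $1$ because $Y_x$ is connected. Hence $L^{1,0}(G_x)=k$, and $G_x$ is finite by Proposition \ref{reg}.

Let $(\phi,\alpha)$ be a locally solvable embedding problem in which $B$ is a $p$-group. Choose an open normal torsion-free subgroup $N\subseteq\ker\phi$, and put $W_x=G_xN$. Composing the retraction $W_x\to G_x$ with a solution on $G_x$ gives a solution on $W_x$. The problem is therefore solvable on each factor of the decomposition in Proposition \ref{local}, and hence on $G$. Now $(iii)$ follows from Lemma \ref{sylow}.

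\medskip
It remains to prove the last assertion. The groups $G_x$ are finite and non-trivial. By Corollary \ref{conj}, they represent the conjugacy classes of non-trivial maximal finite subgroups. The restriction $H^+(G)\to H^+(G_x)$ is surjective, and $L^{0,j}(G_x)=0$ for $j\ge1$. So its kernel consists of the classes whose germs vanish along $Y_x$, that is, which vanish on an open and closed neighbourhood of $Y_x$. By \eqref{ident}, this is the kernel of $H^+(G)\to\cA_x$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{finitesum}]
The scheme $Y$ is the disjoint union of the quasi-compact schemes $Z_i=\Proj A_i^{\mathrm{ev}}$. By the assumption on the depth or by Theorem \ref{symonds}, the zeroth and first local cohomology of $A_i$ vanish in positive degrees, and the second vanishes in degree zero. So $G$ is admissible, $L^{0,1}(G)=D$, and $A_i^j=\Gamma(Z_i,\cH^j)$ for $j\ge1$. Apply Proposition \ref{split2}. By Remark \ref{formal}$(a)$ we have $L^{0,j}(G_i)=L^{1,j}(G_i)=0$ for $j\ge1$. Hence $\Hb(G_i)\cong A_i$. The last claim is Corollary \ref{finite}.
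\end{proof}

\begin{proof}[Proof of Theorem \ref{reconstruct}]
Using \eqref{ident}, we identify open and closed subsets of $X$ and of $Y$. Let $N$ be an open normal torsion-free subgroup, put $W_x=G_xN$, and let $\theta_x\colon W_x\to G_x$ be the retraction with kernel $N$. Let $s_x\colon V_x\to Y(W_x)$ be a lift as in Lemma \ref{spread}. Consider the algebra homomorphism
\[
\rho_{s_x}\circ\theta_x^*\colon H^+(G_x)\to C(V_x,H^+(P)).
\]
Its value at $x$ is an isomorphism $H^+(G_x)\to H^+(P)$. As $H^+(G_x)$ is finitely generated, we may shrink $V_x$ so that it takes the same value at all points of $V_x$.

Choose a partition of $X$ into open and closed sets $X_i\subseteq V_{x_i}$, and apply Proposition \ref{split2}. Fix $i$, and put $K=G_i$, $Q=G_{x_i}$, $V=X_i$ and $\theta=\theta_{x_i}|_K$. We have $L^{0,j}(K)=L^{1,j}(K)=0$ for $j\ge1$. So there is an isomorphism $H^+(K)\cong C(V,H^+(Q))$ under which $\theta^*$ is the inclusion of the constants. It suffices to show that $K\cong\coprod_VQ$.

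Theorem \ref{main} gives representatives $K_y$, for $y\in V$, of the maximal finite subgroups of $K$, such that restriction to $K_y$ is identified with evaluation at $y$. Thus $\theta\colon K_y\to Q$ is bijective on cohomology, and it is an isomorphism by (F1).

Let $\mathcal S$ be the profinite space of homomorphisms $\sigma\colon Q\to K$ with $\theta\sigma=\mathrm{id}$. The torsion-free group $K_0=\ker\theta$ acts on $\mathcal S$ by conjugation. The action is free, because non-trivial torsion elements have finite centralisers. Each $\sigma(Q)$ is conjugate to $K_y$ for a unique $y=y(\sigma)$, and it is so under $K_0$ because $K=K_0K_y$. Hence $\sigma\mapsto y(\sigma)$ induces a bijection $K_0\backslash\mathcal S\to V$, and $\sigma^*$ is evaluation at $y(\sigma)$.

The quotient map of a free action of a profinite group on a profinite space has a continuous section (\cite[Lemma 5.6.5]{RZ}, see also \cite[\S4]{PQ}). Let $V'\subseteq\mathcal S$ be the image of such a section. Evaluation $V'\times Q\to K$ defines a homomorphism $\coprod_{V'}Q\to K$. On cohomology it induces the map
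\[
C(V,H^+(Q))\to C(V',H^+(Q)),\qquad f\mapsto f\circ y.
\]
In particular every $f\circ y$ is locally constant, so the bijection $y\colon V'\to V$ is continuous and hence a homeomorphism. Thus the displayed map is bijective, and (F1) completes the proof.
\end{proof}

\begin{rem}
For $P=\Z/p\Z$ with $p$ odd, the groups $P_i$ are cyclic. They all have order $p$ exactly when the kernel of the Bockstein on $H^1(G)$ is $D$. So the ring together with this kernel characterises $F*_p\coprod_X\Z/p\Z$, the odd analogue of a quasi-Boolean group.
\end{rem}

\section{What the cohomology ring does not detect}\label{sec:ex}

Theorem \ref{sharp} follows from the next two examples. For graphs of groups and for free products of continuous families we refer to \cite{Ri}.

\begin{example}\label{square}
Let $G$ be the pro-$p$ group
\[
\langle a_1,a_2,a_3,a_4,t\mid a_i^p,\ [a_1,a_2],\ [a_2,a_3],\ [a_3,a_4],\ [a_4,a_1^t]\rangle.
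\]
Put $E_i=\langle a_i\rangle$ for $i\in\Z/4\Z$. Then $G$ is the fundamental group of a cycle of groups with edge groups $E_i$ and vertex groups $E_i\times E_{i+1}$. The map $G\to\prod E_i$ which kills $t$ is injective on the vertex groups. So its kernel is free, and $G$ is virtually free.

The map $\bigoplus H^+(E_i\times E_{i+1})\to\bigoplus H^+(E_i)$ in the Mayer--Vietoris sequence is surjective, with kernel
\[
R^+=\bigoplus_iH^+(E_i)\oplus\bigoplus_iH^+(E_i)\otimes H^+(E_{i+1}).
\]
In degree zero the corresponding map has a one-dimensional cokernel. Hence $H^+(G)\to R^+$ is surjective, and its kernel is a line $D$ in degree one. It follows that $H^+(G)\cong D\times R^+$ as algebras.

On the other hand, let $W=(E_1*_pE_3)\times(E_2*_pE_4)$. By (F2) and the K\"unneth formula, restriction to the subgroups $E_i\times E_{i+1}$ identifies $H^+(W)$ with $R^+$. Therefore
\[
\Hb(G)\cong\Hb(\Z_p*_pW).
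\]
But $W$ contains $\Z_p^2$, so $\Z_p*_pW$ is not virtually free. This proves part $(a)$ of Theorem \ref{sharp}.
\end{example}

\begin{example}
For $m\ge2$, let $G_m=\langle t\rangle*_p\langle a_2\rangle*_p\dots*_p\langle a_m\rangle$, where $t$ has order $p^{m+2}$ and $a_n$ has order $p^n$. Define $G_{m+1}\to G_m$ by sending $a_{m+1}$ to $t^p$ and each of the other generators to its namesake. Put $G=\varprojlim G_m$.

The ring $\Hb(\langle t\rangle)$ is generated by a class $\chi$ of degree one with $\chi^2=0$ and a class $u$ of degree two. The transition map sends $\chi$ to $\chi$, and it sends $u$ to a generator of $H^2(\langle a_{m+1}\rangle)$. It preserves the summands $H^+(\langle a_n\rangle)$ for $n\le m$. So
\[
H^+(G)\cong k\chi\oplus\bigoplus_{n\ge2}H^+(\Z/p^n\Z),
\]
with all products between different summands equal to zero. This is also the cohomology of the free pro-$p$ product $G'$ of $\Z_p$ and of the groups $\Z/p^n\Z$, $n\ge2$, converging to $1$.

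In a free pro-$p$ product of a free group and a continuous family of finite groups, every torsion element is conjugate into a member of the family \cite[Corollary 7.1.3]{Ri}. So the torsion elements form a compact set. In $G$, however, the torsion elements $a_n$ converge to $t^p$, which has infinite order. Hence $G$ is not such a free product, and the pair $G,G'$ proves part $(b)$ of Theorem \ref{sharp}.
\end{example}

\begin{rem}
Each of the three conditions \eqref{adm} is needed in Theorem \ref{split}.

For $G=\Z_p^2$ the scheme $Y$ is empty, only the injectivity of $\pi_2$ fails, and $G$ is not free.

Let $p=2$ and let $G=\Z_2^2\rtimes\Z/2\Z$, with the action by inversion. Its cohomology ring is $k[u,x,y]/(x^2+ux,y^2+uy)$. Here $Y$ consists of four points, and only the surjectivity of $\pi_1$ fails. The group $G$ has three generators, so it is not a free product of four non-trivial groups.

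Finally, let $G$ be as in Example \ref{square}. The ring $\Hb(W)$ has depth two, so $\pi_2$ is injective and $\pi_1$ is surjective with kernel $D\ne0$. Suppose that $G=F*_pG_1$ with $F$ free. By (F2), after conjugation we may assume that $a_1,a_2\in G_1$. Also by (F2), $G_1$ contains the centraliser of each of its non-trivial elements. So it contains $a_3$, $a_4$ and $a_1^t$ in turn. Then $G_1\cap G_1^t\ne1$, which gives $t\in G_1$ and $F=1$. Thus the conclusion of Theorem \ref{split} fails without the condition $H^1(Y,\cO)=0$.
\end{rem}

\end{document}
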